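# Distributed Packing and Covering Integer Programming in Optimal Time with Zero Error

Claude

*Autonomous unpublished manuscript*

## Abstract

In the LOCAL model, a packing or covering integer program can be $(1\pm\epsilon)$-approximated in $O(\log n/\epsilon)$ rounds if the guarantee need only hold in expectation, and this many rounds are necessary. For a guarantee with high probability, the best known algorithms (Chang and Li 2023) are slower by a factor of $\log^3(1/\epsilon)$ for packing and $(\log\log n+\log(1/\epsilon))^3$ for covering. We close both gaps and also remove the error. Our algorithm *always* outputs a $(1\pm\epsilon)$-approximation, and it stops within $O(\log n/\epsilon)$ rounds with high probability. This determines the randomized round complexity of approximating Maximum Independent Set, Maximum Cut, Minimum Vertex Cover and Minimum Dominating Set to within $1\pm\epsilon$.

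The algorithm averages local optima over a padded decomposition, as Dinitz and Nazari do for convex programs, and then rounds the average with a second decomposition. That decomposition is unlikely to cut through heavy spheres, so its loss is concentrated and can be certified locally. The same rule yields an $O(\log n/\epsilon)$-round CONGEST algorithm for strong low-diameter decomposition whose bound on deleted vertices, or on cut edges, holds with high probability. This answers a question of Forster, Grösbacher and de Vos.

## 1 Introduction

Many central problems in distributed optimization are packing or covering integer programs. Each node controls a variable, each constraint involves nearby nodes, and the objective is a weighted sum. Independent set, matching, vertex cover and dominating set all have this form.

The standard way to approximate such a program is to break the network into clusters of diameter $O(\log n/\epsilon)$ and solve each cluster exactly. The classical decompositions [LS93, MPX13, EN16] put each vertex on a cluster boundary with probability at most $\epsilon$, so the expected loss is an $\epsilon$ fraction of the optimum. The loss is not concentrated, however. On some graphs almost everything lies on the boundary with probability $\Omega(\epsilon)$ [CL23]. Repeating the algorithm and keeping the best run does not help, because comparing two runs requires a global sum.

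Chang and Li [CL23] call it a long-standing question to make these guarantees hold with high probability, and they achieve this at a small polylogarithmic cost. Their round complexities are

$$O\!\left(\frac{\log^3(1/\epsilon)\,\log n}{\epsilon}\right)\ \text{for packing},\qquad O\!\left(\frac{(\log\log n+\log(1/\epsilon))^3\,\log n}{\epsilon}\right)\ \text{for covering},$$

against a lower bound of $\Omega(\log n/\epsilon)$. For covering there is a gap even when $\epsilon$ is constant. Their algorithms are also Monte Carlo: they may return a poor solution without any node noticing.

Fractional problems do not have this difficulty. Dinitz and Nazari [DN17] solve a convex program inside the clusters of a padded decomposition, bound each local optimum by the restriction of the global optimum, and average over many decompositions. The average is reliable even though no single decomposition is. We use this idea for integer programs, where the average is no longer a solution but tells us where it is expensive to cut.

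### 1.1 Our Results

We first give an optimal algorithm for integer programs. We then use its main tool to improve low-diameter decompositions.

#### 1.1.1 Solving integer programs

Our result applies to any program with a nonnegative linear objective and monotone local constraints (Definition 2). This includes all packing and covering integer linear programs, with no bound on the weights.

**Theorem 1.** *For every $0<\epsilon\le1$ there is a LOCAL algorithm that always outputs a feasible solution of value at least $(1-\epsilon)\mathrm{OPT}$ for a packing program, or of cost at most $(1+\epsilon)\mathrm{OPT}$ for a covering program. It takes $O(\log n/\epsilon)$ rounds with high probability and in expectation.*

The proof has three steps.

1. We average the local optima over *all* outcomes of a padded decomposition. This deterministically gives a near-optimal point $\bar x$ in the convex hull of the integer solutions.
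2. We use $\bar x$ to weight the vertices and sample a second decomposition, in which a growing ball is exponentially unlikely to stop at a heavy sphere. This penalty cancels the contribution of heavy spheres to the moment generating function of the loss.
3. The resulting tail bound holds for every neighborhood separately, and the neighborhood bounds sum to the global one. So the nodes can check the global guarantee locally, and repair the rare failures.

#### 1.1.2 Low-diameter decompositions

Given vertex weights $w\ge0$, an *$\epsilon$-decomposition* of $G=(V,E)$ is a set $D\subseteq V$ with $w(D)\le\epsilon\,w(V)$ such that every component of $G-D$ has strong diameter $O(\log n/\epsilon)$.

**Theorem 2.** *Let $0<\epsilon\le1$.*

*(a) There is a LOCAL algorithm that always outputs an $\epsilon$-decomposition and takes $O(\log n/\epsilon)$ rounds with high probability.*

*(b) For integer weights bounded by $\mathrm{poly}(n)$, there is an $O(\log n/\epsilon)$-round CONGEST algorithm that with high probability outputs an $\epsilon$-decomposition, together with a rooted spanning tree of depth $O(\log n/\epsilon)$ for each component.*

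Part (b) matches the diameter, running time and message size of [MPX13, EN16] up to constants, and replaces their expectation bound by a high-probability bound.

### 1.2 Related Work

Averaging local solutions over random decompositions goes back to Kuhn, Moscibroda and Wattenhofer, who approximate *fractional* packing and covering programs deterministically in $O(\log n/\epsilon)$ rounds [KMW16]. Dinitz and Krauthgamer [DK11] and Dinitz and Nazari [DN17] developed the version with padded decompositions that we follow. Without its penalty, our Algorithm 1 is a discrete, overlapping form of the decomposition in [DN17], which derives from [LS93, Bar96]. The preference for light spheres comes from sequential ball growing [Awe85].

For integer programs, guarantees in expectation appear in [BHKK16, CL23]. To our knowledge, the only earlier general algorithm that is always correct is that of Ghaffari, Kuhn and Maus [GKM17]. It takes $O(\log^3n/\epsilon)$ rounds, and $\tilde O(\log^3n/\epsilon)$ deterministically using [GG24].

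The closest work is [CL23], and we take three ideas from it:

- overlapping clusters for covering constraints;
- normalizing by the weight of a nearby ball;
- preliminary decompositions as a substitute for the unknown optimum.

Chang and Li sparsify the graph in several phases until a Chernoff bound for limited dependence applies. We replace those phases with a single penalized carving. The penalty, its analysis and the local certificate are new here.

For the decomposition problem itself, [CL23] needs $O(\log^3(1/\epsilon)\log n/\epsilon)$ LOCAL rounds. A reduction of Coiteux-Roy et al. [CR+24] lowers the extra factor to $\log(1/\epsilon)$. In CONGEST, Chang and Saranurak [CS19] obtain diameter $O(\log^2n/\epsilon^2)$ with high probability in $\mathrm{poly}(\log n,1/\epsilon)$ rounds. Deterministic constructions take $\tilde O(\log^2n)$ rounds already for constant $\epsilon$ [GGHIR23]. Forster, Grösbacher and de Vos [FGV21] ask whether the expected bound on inter-cluster edges in random-shift clustering can be replaced by a high-probability bound.

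## 2 Preliminaries and Notation

Nodes communicate in synchronous rounds over $G=(V,E)$. Messages are unbounded in LOCAL and have $O(\log n)$ bits in CONGEST. Local computation is free. Nodes know $\epsilon$ and $n=|V|$, although a polynomial upper bound on $n$ would do. They have distinct $O(\log n)$-bit identifiers, ordered by $\prec$. A node keeps relaying messages after producing its output, and the running time is the round in which the last node outputs.

Let $d$ be the distance in $G$, and let $B(u,r)$ and $S(u,r)$ be the sets of vertices at distance at most $r$ and exactly $r$ from $u$. For a function $f$ on $V$, write $f(A)=\sum_{v\in A}f(v)$. The *strong diameter* of $A$ is the diameter of $G[A]$.

Fix a constant $\gamma\ge1$. "With high probability" (w.h.p.) means with probability $1-O(n^{-\gamma})$. If $\epsilon<1/n$, each component of $G$ can be treated as one cluster in $O(n)=O(1/\epsilon)$ rounds, so we assume $\epsilon\ge1/n$. Throughout, $p\le1/16$ is a constant multiple of $\epsilon$, and

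$$R=\left\lceil \frac{3(\gamma+2)}{p}\ln\frac np\right\rceil=O\!\left(\frac{\log n}{\epsilon}\right),\qquad \delta=e^{-pR/3}\le (p/n)^{\gamma+2}.$$

We use the following Chernoff bound. If $X$ is Poisson or a sum of independent indicators, and $\mathbb E X\le\mu$, then $\Pr[X\ge4\mu]\le(e/4)^{4\mu}$. This is at most $\delta$ when $\mu\ge R/8$.

## 3 Covers with Small Overlap

Covering constraints cannot simply be dropped at cluster boundaries, so we let clusters overlap.

**Definition 1.** A *cover* of $G$ is an indexed family of vertex sets, called clusters, such that every clique of $G$ (including every single vertex) lies inside some cluster. The *excess* $\mathrm{ex}(v)$ is the number of clusters containing $v$, minus one. The *private part* $C^\circ$ of a cluster $C$ is the set of its vertices with excess zero.

Distinct private parts are disjoint and nonadjacent, since every edge lies inside a cluster.

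> **Algorithm 1: Carving with penalty $\lambda:V\to\mathbb R_{\ge0}$.**
>
> 1. Each $z\in V$ independently considers $r=1,\dots,R$ in turn, and stops at $r$ with probability $p\,e^{-\lambda(S(z,r))}$. Let $r_z$ be the radius at which it stops. If it never stops, it *overflows* and sets $r_z=R+1$.
> 2. The *owner* $o(v)$ of $v$ is the first $z$ under $\prec$ with $d(z,v)<r_z$.
> 3. Output the clusters $C_z=\{v: d(z,v)\le r_z\text{ and }z\preceq o(v)\}$.

**Lemma 3.** *For any radii in $\{1,\dots,R+1\}$, the sets $C_z$ form a cover, and $\mathrm{ex}(v)=|\{z\prec o(v):d(z,v)=r_z\}|$.*

*Proof.* Owners exist because $d(v,v)<r_v$. Given a clique $Q$, let $z$ be the first owner of any vertex of $Q$. That vertex is within distance $r_z-1$ of $z$, so all of $Q$ is within distance $r_z$, and $Q\subseteq C_z$.

For the formula, note that $v\in C_{o(v)}$. If $z\prec o(v)$, then $d(z,v)\ge r_z$, so $v\in C_z$ exactly when equality holds. ∎

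Let $\mathrm{ex}'(v)$ count only those $z$ in Lemma 3 that do not overflow. The analysis rests on one inequality. If $a\ge0$ and $\xi$ is an indicator with $\Pr[\xi=1]\le pe^{-a}$, then

$$\mathbb E\,e^{a\xi}\le1+pe^{-a}(e^a-1)\le1+pa\le e^{pa}.\tag{1}$$

**Lemma 4.** *(a) For every fixed function $\theta$ with $0\le\theta\le\lambda$,*

$$\mathbb E\exp\Big((1-p)\sum_v\theta(v)\,\mathrm{ex}'(v)-p\,\theta(V)\Big)\le1.$$

*(b) If $\lambda(B(z,R))\le R$, then $z$ overflows with probability at most $\delta$.*

*Proof.* (a) Reveal the coins one at a time, taking centers in the order $\prec$ and radii in increasing order. Call the decision of $z$ at radius $r$ a *trial*. For this trial, let $A$ be the set of vertices of $S(z,r)$ not owned by an earlier center. Let $a=\theta(A)$, and let $\xi$ indicate that $z$ stops.

The set $A$ is determined by the earlier trials, and $a\le\lambda(S(z,r))$. So (1) applies conditionally on the past, and

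$$\mathbb E\exp\Big(\sum_{\text{trials}}a(\xi-p)\Big)\le1 .$$

By Lemma 3, $\sum a\xi=\sum_v\theta(v)\,\mathrm{ex}'(v)$. If $\xi=0$, then $z$ becomes the owner of all of $A$, so each vertex belongs to at most one trial with $\xi=0$. Hence $\sum a\le\theta(V)+\sum a\xi$, and the claim follows.

(b) The numbers $\lambda(S(z,r))$ for $1\le r\le R$ have average at most $1$. By convexity, $\sum_r e^{-\lambda(S(z,r))}\ge R/e$. The overflow probability is therefore at most $e^{-pR/e}\le\delta$. ∎

With no penalty we recover the usual padding guarantee.

**Lemma 5.** *If $\lambda=0$, then $\mathbb E\,\mathrm{ex}(v)\le2p$ for every $v$.*

*Proof.* The vertex $v$ belongs to at most $1+\mathrm{ex}'(v)$ trials, and each stops with conditional probability $p$. Thus $\mathbb E\,\mathrm{ex}'(v)\le p(1+\mathbb E\,\mathrm{ex}'(v))$, which gives $\mathbb E\,\mathrm{ex}'(v)\le p/(1-p)$. Overflows add at most $n\delta\le p/2$ in expectation. ∎

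We now choose the penalty according to given weights and add a local test.

> **Algorithm 2: A certified cover for weights $w\ge0$.**
>
> 1. Set $\lambda(u)=R\,w(u)/w(B(u,2R))$, with $\lambda(u)=0$ if $w(u)=0$. Run Algorithm 1.
> 2. A vertex $y$ *passes* if
> $$\sum_{u\in B(y,2R)}\lambda(u)\,\mathrm{ex}(u)\le2p\big(\lambda(B(y,2R))+R\big).$$
> A vertex $u$ is *certified* if every $y\in B(u,2R)$ passes.
> 3. Link two clusters if they share an uncertified vertex. Replace each connected group of linked clusters by its union.

**Theorem 6.** *Algorithm 2 always outputs a cover with $\sum_vw(v)\,\mathrm{ex}(v)\le4p\,w(V)$. Within $O(R)$ rounds w.h.p., and within $O(R+n)$ rounds always, every node learns the clusters containing it, their private parts, and the inputs of their vertices.*

*Proof.* **Overlap.** Merging preserves the cover property and increases no excess. It also leaves every uncertified vertex in exactly one cluster. So it suffices to bound the excess of certified vertices before merging.

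We have $\lambda(u)\,w(B(u,2R))=R\,w(u)$ for all $u$. Therefore

$$\begin{aligned}
R\sum_{u\text{ certified}}w(u)\,\mathrm{ex}(u)
&=\sum_y w(y)\sum_{\substack{u\in B(y,2R)\\u\text{ certified}}}\lambda(u)\,\mathrm{ex}(u)\\
&\le2p\sum_yw(y)\big(\lambda(B(y,2R))+R\big)\\
&=4pR\,w(V).
\end{aligned}$$

The inequality holds because the inner sum is empty unless $y$ passes. The last step uses $\sum_yw(y)\lambda(B(y,2R))=\sum_u\lambda(u)w(B(u,2R))=R\,w(V)$.

**Success of the tests.** If $u\in B(z,R)$, then $B(u,2R)\supseteq B(z,R)$. Summing over such $u$ gives $\lambda(B(z,R))\le R$. By Lemma 4(b), no center overflows except with probability $n\delta$, and in that case $\mathrm{ex}=\mathrm{ex}'$.

Fix $y$, and let $\theta$ equal $\lambda$ on $B(y,2R)$ and zero elsewhere. By Lemma 4(a) and Markov's inequality,

$$(1-p)\sum_u\theta(u)\,\mathrm{ex}'(u)\le p\,\theta(V)+pR$$

except with probability $e^{-pR}\le\delta$. So all vertices pass with probability at least $1-2n\delta$.

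**Time complexity.** The penalties, radii, clusters, tests and certificates are each computed from the preceding quantities within distance $O(R)$. A cluster with no uncertified vertex is not merged, and its private part does not change. A node that lies only in such clusters therefore finishes in $O(R)$ rounds. Any other node collects its whole component of $G$, including the radii, in at most $n$ further rounds. ∎

## 4 Distributed Packing and Covering Integer Programming

We first define the programs and show how a cover yields a solution. We then prove Theorem 1.

### 4.1 Packing and covering programs

**Definition 2.** A *program on $G$* has a variable $x_v\in\{0,\dots,b_v\}$ and a weight $c_v\ge0$ at each vertex $v$. Each constraint is a condition on the variables of a clique, called its *scope*, and is known to the vertices of that clique.

- In a *covering program*, increasing variables preserves every constraint, $x=b$ is feasible, and we minimize $c\cdot x$.
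- In a *packing program*, decreasing variables preserves every constraint, $x=0$ is feasible, and we maximize $c\cdot x$.

The hypergraph model of [CL23] is the special case in which constraints are linear and two variables are adjacent when they share a constraint.

Given a cover $\mathcal C$, define $\mathrm{Sol}(\mathcal C)$ as follows, breaking ties by a fixed rule.

- **Covering.** Each cluster $C$ finds a cheapest assignment to its variables that satisfies all constraints with scope inside $C$. Each variable takes the largest value proposed for it.
- **Packing.** Each cluster $C$ finds a best feasible solution supported on $C^\circ$, and these solutions are added. This can be done inside $C$, since any scope that meets $C^\circ$ lies in $C$.

The next lemma is the comparison with a restricted global solution from [DN17], extended to the convex hull.

**Lemma 7.** *$\mathrm{Sol}(\mathcal C)$ is feasible. For every $x$ in the convex hull of the feasible solutions,*

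$$c\cdot\mathrm{Sol}(\mathcal C)\le c\cdot x+\sum_vc_vx_v\,\mathrm{ex}(v)\qquad\text{(covering)},$$

$$c\cdot\mathrm{Sol}(\mathcal C)\ge c\cdot x-\sum_vc_vx_v\,\mathrm{ex}(v)\qquad\text{(packing)}.$$

*Proof.* Every scope lies in some cluster $C$. For covering, the proposal of $C$ satisfies the constraint, and taking maxima preserves this. For packing, the scope meets no private part other than $C^\circ$, so on the scope $\mathrm{Sol}(\mathcal C)$ agrees with the solution of $C$. This proves feasibility.

Both right-hand sides are linear in $x$, so we may assume that $x$ is a feasible integer solution. For covering, the restriction of $x$ to $C$ is one of the assignments available to $C$. The total cost is thus at most

$$\sum_C\sum_{v\in C}c_vx_v=\sum_vc_vx_v(1+\mathrm{ex}(v)).$$

For packing, setting $x$ to zero outside $C^\circ$ gives a solution available to $C$. The total value is thus at least $\sum_{v:\,\mathrm{ex}(v)=0}c_vx_v$, which is at least the stated bound. ∎

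### 4.2 Distributed Algorithm

> **Algorithm 3: Approximating a packing or covering program.**
>
> 1. Set $p=\epsilon/16$. Let $\mathcal C_0$ denote the random cover of Algorithm 1 with $\lambda=0$. Each node $v$ computes the exact expectation $\bar x_v=\mathbb E[\mathrm{Sol}(\mathcal C_0)_v]$.
> 2. Run Algorithm 2 with weights $w(v)=c_v\bar x_v$, obtaining a cover $\mathcal C$.
> 3. Output $\mathrm{Sol}(\mathcal C)$.

*Proof of Theorem 1.* **Correctness.** The output is feasible by Lemma 7.

**Approximation.** Consider a covering program. Applying Lemma 7 to $\mathcal C_0$ and an optimal solution, and taking expectations using Lemma 5, gives $c\cdot\bar x\le(1+2p)\mathrm{OPT}$.

The point $\bar x$ is an average of feasible solutions, so Lemma 7 also applies to $\mathcal C$ and $\bar x$. Since $w(V)=c\cdot\bar x$, Theorem 6 gives, for every outcome of the coins,

$$c\cdot\mathrm{Sol}(\mathcal C)\le(1+4p)\,c\cdot\bar x\le(1+4p)(1+2p)\mathrm{OPT}\le(1+\epsilon)\mathrm{OPT}.$$

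For a packing program, the same two steps give value at least $(1-4p)(1-2p)\mathrm{OPT}\ge(1-\epsilon)\mathrm{OPT}$.

**Time complexity.** The value $\mathrm{Sol}(\mathcal C_0)_v$ depends only on the input and the radii within distance $O(R)$ of $v$. After collecting that neighborhood, $v$ computes $\bar x_v$ as a finite sum over the possible radii. So Step 1 is deterministic and takes $O(R)$ rounds.

By Theorem 6, Steps 2 and 3 take $O(R)$ rounds w.h.p. and $O(R+n)$ rounds otherwise. Since $\gamma\ge1$, the expected time is $O(R)$ as well. ∎

## 5 Low-Diameter Decompositions

We now prove Theorem 2. The covers of Section 3 bound distances only in $G$, so we refine them to obtain strong diameter.

### 5.1 Random shifts

The following is the random-shift clustering of [MPX13, EN16]. We include a proof because we need an implementation with constant-size messages.

**Lemma 8.** *On any graph $H$ with at most $n$ vertices, there is an $O(R)$-round algorithm, sending $O(1)$ bits per edge per round, that deletes each vertex with probability at most $4p$. Every remaining component has a rooted spanning tree of depth at most $R$, known to its vertices. Different components of $H$ are treated independently.*

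*Proof.* Each $z$ draws $g_z$ with $\Pr[g_z\ge i]=(1-p)^i$ and sets $s_z=\min(g_z,R)$. Let $f(v)=\max_z(s_z-d_H(z,v))$, which lies in $[0,R]$.

If $f(v)=s_v$, then $v$ is a root. Otherwise its parent is its first neighbor $u$ with $f(u)=f(v)+1$. The resulting trees have depth at most $R$, and the root of $v$ attains the maximum defining $f(v)$. Mark every vertex that has a neighbor with a different root, and delete the marked vertices and their descendants. Each remaining component is an ancestor-closed part of one tree.

*Deletion probability.* Call $v$ *safe* if some $z$ exceeds every other candidate in the definition of $f(v)$ by at least $3$. Then $z$ is the unique maximizer at all neighbors of $v$, so $v$ is unmarked. The parent of $v$ is also safe: the value of $z$ rises by one there, and no other value rises by more. Hence safe vertices are not deleted.

Consider the uncapped shifts $g$, and break ties by $\prec$. Once the other shifts are fixed, $z$ wins at $v$ exactly when $g_z\ge t$, for some threshold $t\ge0$. It wins by at least $3$ if $g_z\ge t+3$. By memorylessness and summation over $z$, the vertex $v$ is safe with probability at least $(1-p)^3\ge1-3p$. Capping changes some shift with probability at most $n\delta\le p$.

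*Implementation.* Vertex $v$ signals to its neighbors in round $R-f(v)$. This is the earlier of round $R-s_v$ and the round after it first hears a signal, so the signals determine roots and parents. In the $j$th round after signaling, $v$ sends the $j$th bit of its root's identifier, which its parent sent one round earlier. After $R+O(\log n)$ rounds all marks are known. They travel down the trees in $R$ more rounds. ∎

*Proof of Theorem 2(a).* Take $p=\epsilon/16$ and run Algorithm 2. Delete all vertices of positive excess, whose weight is at most $4p\,w(V)$. The private parts are pairwise nonadjacent. By averaging, some choice of shifts in Lemma 8 for $G[C^\circ]$ deletes weight at most $4p\,w(C^\circ)$. The vertices of each cluster find the first such choice by exhaustive search and apply it. ∎

### 5.2 The CONGEST algorithm

With small messages, centers cannot compute the weights of all their spheres. Instead they share a sparse random set of *probes* and never stop at a sphere that contains one. This reproduces the penalty of Algorithm 1.

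We use the source detection theorem of Lenzen and Peleg [LP13]: *given a set of sources and integers $h,\sigma$, in $O(h+\sigma)$ CONGEST rounds every node can learn its $\sigma$ nearest sources within distance $h$ (all of them, if there are fewer), together with their distances.* A source may append $O(\log n)$ bits to its identifier.

Let $W=w(V)$, which we may assume is at least $1$. Set $k=\lceil(\gamma+2)\log_2(nR)\rceil=O(\log n)$.

We first estimate ball weights with a standard sketch [FM85, Coh97], compressed as in [FHN24].

**Lemma 9.** *In $O(R)$ CONGEST rounds, every $u$ can compute a power of two $M(u)\ge1$ such that w.h.p. $w(B(u,5R))\le M(u)\le2^{13}W$ for all $u$.*

*Proof.* Each unit of weight draws $k$ independent variables $g$ with $\Pr[g\ge i]=2^{-i}$. The *sketch* of a set is the coordinatewise maximum $(Y_1,\dots,Y_k)$ over its units. Sets of weight zero get a special symbol. Exchanging sketches and taking maxima $i$ times gives $u$ the sketch of $B(u,i)$.

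Consider a set of weight $m\ge1$, and let $\ell=\log_2m$. For $t\ge0$,

$$\Pr[Y_j\ge\ell+t]\le2^{-t},\qquad\Pr[Y_j\le\ell-t]\le\exp(-2^{t-1})\le2^{1-t}.$$

Integrating these tails gives $\mathbb E\,2^{|Y_j-\ell|/2}\le4$. Hence $\sum_j|Y_j-\ell|\le6k$ except with probability $2^{-k}$. W.h.p. this holds for all balls of radius at most $5R$.

In that case the mean $\bar Y$ is within $6$ of $\ell$. A sketch then fits in $O(\log n)$ bits: send $\lfloor\bar Y\rfloor$, followed by the signed deviations from it in unary. Finally, $u$ sets $M(u)=2^{\lceil\bar Y\rceil+6}$ using the sketch of $B(u,5R)$, or $M(u)=1$ if that ball has weight zero. ∎

> **Algorithm 4: An $\epsilon$-decomposition in CONGEST.**
>
> 1. Compute $M$ by Lemma 9. Each $u$ independently becomes a probe with probability $1-e^{-\lambda(u)}$, where $\lambda(u)=R\,w(u)/(8M(u))$.
> 2. Each $z$ considers $r=1,\dots,R$ in turn, and stops with probability $p$ if $S(z,r)$ contains no probe. Define overflows, owners and clusters as in Algorithm 1. Delete the set $D_1$ of vertices with positive excess.
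> 3. Run $k$ independent copies of Lemma 8 on $G-D_1$. Let $D^i$ be the set deleted by copy $i$.
> 4. Each $u\in C_z^\circ$ draws a Poisson variable $N(u)$ with mean $\nu(u)=R\,w(u)/M(z)$. Copy $i$ is *acceptable* for $C_z^\circ$ if $N(D^i\cap C_z^\circ)\le8p\,N(C_z^\circ)$.
> 5. Each private part adopts its first acceptable copy. Let $D_2$ be the set of vertices deleted by the adopted copies. Output $D_1\cup D_2$.

From now on we condition on the guarantee of Lemma 9. We measure both losses with

$$\theta(u)=\frac{R\,w(u)}{2^{16}W},$$

which satisfies $\theta\le\lambda$ and $\theta(V)=R/2^{16}$.

**Lemma 10.** *W.h.p., Step 2 can be carried out in $O(R)$ rounds and $\theta(D_1)\le p\,\theta(V)+pR/3$.*

*Proof.* **Implementation.** As in Theorem 6, $\lambda(B(z,R))\le R/8$. So w.h.p. every ball of radius $R$ contains at most $R/2$ probes, and source detection tells each center their distances. Each center then has at least $R/2$ probe-free radii, so it overflows with probability at most $(1-p)^{R/2}\le\delta$.

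For $0\le\tau\le R+1$, let $m_v(\tau)$ be the first $z$ with $d(z,v)\le r_z-(R+1-\tau)$, if there is one. It is the first among the values $m_u(\tau-1)$ for $u\in B(v,1)$, together with $v$ itself when $r_v\ge R+1-\tau$. So each value of $\tau$ takes one round. We have $o(v)=m_v(R)$, and $v\in D_1$ exactly when $m_v(R+1)\ne m_v(R)$. The value $M(z)$ travels with the identifier of $z$.

**Loss.** We analyze the process in which centers know the true probes, which agrees with the implementation w.h.p. Order the trials as in Lemma 4. Trial $(z,r)$ reveals which vertices of $S(z,r)$ are probes, and then the coin of $z$.

Let $A$ be the set of vertices of $S(z,r)$ that lie in no ball $B(z',r_{z'})$ with $z'\prec z$. No earlier trial has inspected a vertex of $A$. So, conditionally on the past, $z$ stops with probability at most $pe^{-\lambda(A)}\le pe^{-\theta(A)}$.

The sets $A$ of different trials are disjoint. Let $D_1'$ be their union over the trials that stop. By (1), $\mathbb E\,e^{\theta(D_1')}\le e^{p\theta(V)}$. Markov's inequality gives the stated bound for $D_1'$ except with probability $\delta$. If no center overflows, then $D_1=D_1'$. ∎

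**Lemma 11.** *W.h.p., Steps 3–5 can be carried out in $O(R)$ rounds and $\theta(D_2)\le72p\,\theta(V)+pR/3$.*

*Proof.* Fix the outcome of Step 2, and note that $C_z^\circ\subseteq B(z,R)$.

**Implementation.** The $k$ copies together send $O(\log n)$ bits per edge per round. Each $u$ with $N(u)>0$ then acts as a source. It announces its owner, the value $N(u)$, and $k$ bits recording which copies deleted it.

If $u\in B(y,2R)\cap C_z^\circ$, then $B(z,5R)\supseteq B(y,2R)$. Hence $\nu(B(y,2R))\le R$, and w.h.p. $N(B(y,2R))\le4R$ for every $y$. Source detection with $h=2R$ and $\sigma=4R$ therefore gives each vertex all the sources in its private part. So the vertices of a private part agree on which copies are acceptable.

Given $N$, each copy is acceptable with probability at least $1/2$, by Markov's inequality and Lemma 8. W.h.p. every private part thus finds an acceptable copy among the first $k$. For the analysis we may assume an infinite sequence of copies.

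**Loss.** Fix $K=C_z^\circ$, and let $\mu=\nu(K)$. Let $X=\nu(D^1\cap K)$ and $X^*=\nu(D_2\cap K)$. Given $N$, the adopted copy is distributed as copy $1$ conditioned on being acceptable. Therefore

$$\mathbb E\big[e^{X^*/4}-1\big]\le2\,\mathbb E\big[(e^{X/4}-1)\cdot\mathbf 1\{\text{copy 1 is acceptable}\}\big].$$

Now fix copy $1$ and average over $N$. The indicator is at most $\exp(8pN(K)-N(D^1\cap K))$. Since $8p\le1/2$, the expectation of this bound is

$$\exp\big(X(e^{8p-1}-1)+(\mu-X)(e^{8p}-1)\big)\le e^{-X/4+16p\mu}.$$

Using $1-e^{-X/4}\le X/4$ and $\mathbb EX\le4p\mu$, we obtain

$$\mathbb E\,e^{X^*/4}\le1+2p\mu\,e^{16p\mu}\le e^{18p\mu}.$$

On $K$ we have $\theta=\kappa\nu/4$, where $\kappa=M(z)/(2^{14}W)\le1$. By Jensen's inequality,

$$\mathbb E\,e^{\theta(D_2\cap K)}\le e^{18p\kappa\mu}=e^{72p\,\theta(K)}.$$

Private parts are nonadjacent, so their outcomes are independent. Multiplying gives $\mathbb E\,e^{\theta(D_2)}\le e^{72p\,\theta(V)}$, and Markov's inequality finishes the proof. ∎

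*Proof of Theorem 2(b).* By Lemmas 10 and 11, w.h.p. $w(D_1\cup D_2)\le(73+2^{17})\,pW$. This is at most $\epsilon W$ for $p=\epsilon/2^{18}$. Every remaining component is a component of an adopted copy, so Lemma 8 supplies its spanning tree. ∎

## 6 Applications

Each application only requires choosing a suitable program or weight function.

### 6.1 Classical graph problems

Weighted independent set and vertex cover are programs on $G$. Weighted dominating set is a program on $G^2$, and weighted matching is a program on the line graph.

For weighted maximum cut, use one binary variable for each orientation $(u,v)$ of an edge, meaning that $u$ is on the left and $v$ is on the right. Forbid any two variables that place a vertex on different sides. This is a packing program with the same optimum, and every solution extends to a cut of at least the same weight.

All of these graphs have polynomial size and can be simulated on $G$ with constant overhead.

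**Corollary 12.** *Weighted independent set, matching, maximum cut, vertex cover and dominating set have zero-error $(1\pm\epsilon)$-approximations in LOCAL that take $O(\log n/\epsilon)$ rounds w.h.p.*

Chang and Li [CL23] prove that for $\epsilon$ below an absolute constant, $(1\pm\epsilon)$-approximating independent set, maximum cut, vertex cover or dominating set requires $\Omega(\log n/\epsilon)$ rounds, in the nontrivial range where this is less than $n$. Their bound holds for unweighted graphs, both for guarantees in expectation and for guarantees with high probability. The randomized complexity of these four problems is therefore $\Theta(\log n/\epsilon)$.

### 6.2 Selecting among solutions without heavy computation

Algorithm 3 solves NP-hard problems inside clusters. If some solutions are already available, that is unnecessary.

**Corollary 13.** *Suppose each node knows its values in $t$ feasible solutions whose average objective value is $\mu$. In $O(\log n/\epsilon)$ LOCAL rounds w.h.p., the nodes can find a feasible solution whose objective value is always at most $(1+\epsilon)\mu$ for covering, or at least $(1-\epsilon)\mu$ for packing. Each node performs $\mathrm{poly}(n,t)$ operations on real numbers.*

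*Proof.* Let $\bar x$ be the average of the solutions, and run Algorithm 2 with $p=\epsilon/16$ and $w(v)=c_v\bar x_v$. Each cluster picks the best of the $t$ solutions, restricted to $C$ for covering and to $C^\circ$ for packing. The best is at least as good as the average, so the proof of Lemma 7 applies with $x=\bar x$. Theorem 6 then gives the bound. ∎

For example, take a $T$-round algorithm that always outputs a feasible solution, with objective value at most $\mathrm{poly}(n)$ and expected value at least $1$. Run polynomially many copies in parallel and apply Hoeffding's inequality and Corollary 13. This turns its guarantee in expectation into a high-probability guarantee, up to a factor $1\pm\epsilon$, in $T+O(\log n/\epsilon)$ rounds.

### 6.3 Inter-cluster edges

**Corollary 14.** *In $O(\log n/\epsilon)$ CONGEST rounds, one can partition $V$ into clusters of strong diameter $O(\log n/\epsilon)$ so that w.h.p. at most $\epsilon|E|$ edges join different clusters.*

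*Proof.* Apply Theorem 2(b) with $w(v)=\deg(v)$ and parameter $\epsilon/2$, and make each deleted vertex its own cluster. Every inter-cluster edge has a deleted endpoint, and there are at most $w(D)\le\epsilon|E|$ such edges. ∎

This answers the question of [FGV21] about inter-cluster edges, up to constant factors in the diameter and running time.

## 7 Conclusion

Averaging local optima gives a deterministic fractional description of a near-optimal integer solution, and a decomposition that avoids heavy spheres rounds it in the same amount of time. As a result, neither high probability nor zero error costs more than a constant factor in rounds for packing and covering programs in the LOCAL model.

Two questions remain. Our CONGEST decomposition is Monte Carlo, and we do not know how to certify its loss in $O(\log n/\epsilon)$ rounds with small messages. We also do not know whether the decomposition can be computed deterministically in that time. By Section 4, a deterministic version of Theorem 6 would derandomize Theorem 1.

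## References

- [Awe85] B. Awerbuch. Complexity of network synchronization. *JACM*, 1985.
- [Bar96] Y. Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. FOCS 1996.
- [BHKK16] M. Bodlaender, M. Halldórsson, C. Konrad, F. Kuhn. Brief announcement: Local independent set approximation. PODC 2016.
- [CL23] Y.-J. Chang, Z. Li. The complexity of distributed approximation of packing and covering integer linear programs. PODC 2023. arXiv:2305.01324.
- [Coh97] E. Cohen. Size-estimation framework with applications to transitive closure and reachability. *JCSS*, 1997.
- [CR+24] X. Coiteux-Roy et al. No distributed quantum advantage for approximate graph coloring. STOC 2024. arXiv:2307.09444.
- [CS19] Y.-J. Chang, T. Saranurak. Improved distributed expander decomposition and nearly optimal triangle enumeration. PODC 2019.
- [DK11] M. Dinitz, R. Krauthgamer. Fault-tolerant spanners: better and simpler. PODC 2011.
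- [DN17] M. Dinitz, Y. Nazari. Distributed distance-bounded network design through distributed convex programming. OPODIS 2017.
- [EN16] M. Elkin, O. Neiman. Distributed strong diameter network decomposition. PODC 2016.
- [FGV21] S. Forster, M. Grösbacher, T. de Vos. An improved random shift algorithm for spanners and low diameter decompositions. OPODIS 2021. arXiv:2111.08975.
- [FHN24] M. Flin, M. Halldórsson, A. Nolin. Decentralized distributed graph coloring: cluster graphs. Preprint, 2024.
- [FM85] P. Flajolet, G. N. Martin. Probabilistic counting algorithms for data base applications. *JCSS*, 1985.
- [GG24] M. Ghaffari, C. Grunau. Near-optimal deterministic network decomposition and ruling set, and improved MIS. FOCS 2024. arXiv:2410.19516.
- [GGHIR23] M. Ghaffari, C. Grunau, B. Haeupler, S. Ilchi, V. Rozhoň. Improved distributed network decomposition, hitting sets, and spanners, via derandomization. SODA 2023.
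- [GKM17] M. Ghaffari, F. Kuhn, Y. Maus. On the complexity of local distributed graph problems. STOC 2017.
- [KMW16] F. Kuhn, T. Moscibroda, R. Wattenhofer. Local computation: lower and upper bounds. *JACM*, 2016.
- [LP13] C. Lenzen, D. Peleg. Efficient distributed source detection with limited bandwidth. PODC 2013.
- [LS93] N. Linial, M. Saks. Low diameter graph decompositions. *Combinatorica*, 1993.
- [MPX13] G. Miller, R. Peng, S. C. Xu. Parallel graph decompositions using random shifts. SPAA 2013.
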